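# Bias correction of infinite order and near-parametric rates for multivariate time series extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extreme-value copula of a stationary time series is usually estimated from block maxima at a rate polynomially slower than $n^{-1/2}$. Existing bias corrections remove one term of an expansion whose validity is assumed. We show that almost the entire loss can be avoided. Suppose that the series is geometrically mixing and that its finite-dimensional tails are analytic in $q$ unknown powers. We prove that the block maxima copulas then converge and admit an expansion to all orders. A single estimator, which needs neither a block size nor a second order parameter as input, attains the rate $n^{-1/2+o(1)}$ for all such series. The excess over the parametric rate is a power of $\log n$ for $q=1$ and has logarithm of order $(\log n)^{1-1/q}$ for $q\ge2$. Both orders are minimax optimal. We also treat expansions with infinitely many unrelated unknown exponents, and determine the exact power of $\log n$ that is lost by not knowing them.

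*AMS subject classifications:* Primary 62G32; secondary 62C20, 60G70.

*Keywords:* extreme-value copula, block maxima, bias correction, higher order conditions, mixing coefficients, minimax rate, Müntz polynomials.

## 1. Introduction

Risk assessment in hydrology, climate science and finance depends on the joint behaviour of the largest values of several time series. The peaks-over-threshold (POT) method studies this behaviour through observations above a high level. The block maxima (BM) method uses maxima over long stretches of the series. See de Haan and Ferreira (2006) for background and Bücher and Zhou (2021) for a comparison. Both methods rest on a limit model, and the resulting bias forces the statistician to discard most of the sample.

The dependence between componentwise maxima of $m$ consecutive observations is described by a copula $C_m$, and the target of inference is its limit $C_\infty$. Bücher and Segers (2014) studied its estimation from disjoint blocks. Zou, Volgushev and Bücher (2021), henceforth ZVB, showed that sliding blocks have smaller variance and proved limit theorems that treat the block size as a parameter. Bootstrap methods were later developed by Bücher and Staud (2026), and diagnostics for the block size by Belzile and Davison (2026).

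If $C_m-C_\infty$ is of order $m^\rho$, the best single block size gives the rate $n^{\rho/(1-2\rho)}$. For the models simulated by ZVB this is at best $n^{-1/3}$. By combining block sizes and estimating $\rho$, ZVB remove the leading bias term under a third order condition. Related corrections for the POT method are due to Fougères, de Haan and Mercadier (2015), Beirlant et al. (2016) and de Haan, Mercadier and Zhou (2016).

This leaves two questions. The first is how far bias correction can be pushed, given that each further term has an unknown exponent and inflates the variance. The second is when the required expansions hold for dependent data. Bücher, Volgushev and Zou (2019) relate the BM and POT second order conditions for independent observations. For time series, Bücher and Zhou (2021) list such a relation as open, and ZVB verify their condition only for certain moving maxima.

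Our first result concerns the second question. Under geometric mixing, the upper tail of the maximum over a long block is determined, up to an exponentially small error, by two short blocks (Theorem 2.2). If the tails for each fixed block length are analytic in $q$ powers, it follows that $C_m$ converges and has a complete asymptotic expansion (Theorem 2.4). No anticlustering condition is needed, and the existence of $C_\infty$ is a conclusion.

Our second result is an estimator that regresses sliding block estimators on a growing number of free powers of the block size. It satisfies an oracle inequality that presupposes no expansion (Theorem 3.1). On the class just described its error is at most

$$
n^{-1/2}e^{\kappa v_q(n)},\qquad v_1(n)=\log\log n,\qquad v_q(n)=(\log n)^{1-1/q}\quad(q\ge2).
$$

No estimator does better, apart from the constant $\kappa$ (Theorem 3.2). For all five models in the main simulation study of ZVB, the rate is $n^{-1/2}$ up to a power of $\log n$.

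Our third result allows infinitely many unrelated exponents $\rho_j\le-\gamma j$. The minimax rate is then $n^{-1/2}(\log n)^{1/2+2/\gamma+o(1)}$, against $n^{-1/2}(\log n)^{1/2+1/\gamma+o(1)}$ when $\rho_j=-\gamma j$ is known (Theorem 3.4).

Several ingredients have a history.

- Product approximations for maxima go back to Naus (1982) and were justified for 1-dependent sequences by Haiman (1999). Keller and Liverani (2009) obtain precise exponential laws from a spectral gap. Theorem 2.2 uses only mixing coefficients.
- Regression on one unknown power is due to Feuerverger and Hall (1999), where the squared variance inflation caused by an unknown exponent already appears.
- Selecting the cheapest model compatible with the data is the principle of Lepski (1990), used in extremes by Drees and Kaufmann (1998) and Lederer, Sabourin and Taheri (2025). Adaptation to unknown exponential sums was studied by Juditsky and Nemirovski (2009).
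- Near-parametric rates for analytic densities are classical (Ibragimov and Khasminskii, 1983), as is Müntz's distance formula (Borwein and Erdélyi, 1995).

Our results concern rates. We give no limit distribution, and we have not studied the computation or finite-sample behaviour of the estimator.

Section 2 treats the approximation error and the stochastic error over all block sizes. Section 3 contains the estimator and the minimax results, and Section 4 gives examples. Proofs are in the appendices.

Throughout, operations on vectors are componentwise, $e_j$ is the $j$th unit vector and $\|\cdot\|$ is the supremum norm. The symbols $c,\kappa,\kappa_1,\dots$ denote positive constants that depend only on $d$ and on the parameters of the class at hand. The sign $\lesssim$ hides such a constant.

## 2. Sliding block maxima over all block sizes

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with values in $\mathbb R^d$, $d\ge2$, and continuous margins. We observe $X_1,\dots,X_n$. Let $M_{m,i}$ be the componentwise maximum of $X_i,\dots,X_{i+m-1}$. Write $F_m$, $F_{m,j}$ and $C_m$ for its distribution function, margins and copula. The strong mixing and absolute regularity coefficients of the series are $\alpha(h)\le\beta(h)$.

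**Assumption 2.1.** For some $K\ge1$ and $\varrho\in(0,1]$, we have $\beta(h)\le Kh^{-1-\varrho}$ for all $h\ge1$.

Let $\Delta=\{x\in[0,1]^d:\|x\|_1=1\}$ and put

$$A_m(x)=-\log C_m(e^{-x}),\qquad x\in\Delta .$$

The lower Fréchet bound gives $C_m(e^{-x})\ge\sum_jx_j^2/3\ge1/(3d)$ on $\Delta$. If Assumption 2.1 holds and $C_m\to C_\infty$, then $C_\infty$ is an extreme-value copula (Hsing, 1989, Theorem 4.2). In that case $C_\infty(e^{-sx})=e^{-sA_\infty(x)}$ for $s\ge0$, where $A_\infty=\lim A_m$ takes values in $[1/d,1]$.

### 2.1. The approximation error

For $x\in[0,\infty)^d$, let

$$G_m(x)=\mathbb P\{F_{1,j}(M_{m,1,j})\le e^{-x_j},\ j=1,\dots,d\},\qquad V_m=-\log G_m .$$

These functions determine the copula through

$$G_m(x)=C_m\{G_m(x_1e_1),\dots,G_m(x_de_d)\}.\tag{2.1}$$

The following result holds for every stationary series.

**Theorem 2.2.** Let $N\ge2$ be an integer, $r=N^3$ and $\|x\|_1\le1/(8r)$. For all $m\ge r$,

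$$\Big|G_m(x)-G_r(x)\Big\{\frac{G_{r+1}(x)}{G_r(x)}\Big\}^{m-r}\Big|\le14\,m\,\{2^{-N}+N\alpha(N)\}.$$

Under geometric mixing, blocks of length polylogarithmic in $m$ therefore determine $G_m(x/m)$ up to any power of $1/m$. It remains to specify the tails of short blocks.

Let $b=(b_1,\dots,b_q)$ have positive entries with $1/b_1\in\mathbb N$, and write $z^b=(z^{b_1},\dots,z^{b_q})$. The restriction on $b_1$ can always be met by adding the entry 1. We call $f$ *$b$-analytic with constant $\Gamma\ge2$* if the following holds. For every $y\in[0,1]^d$ there is a holomorphic function $f_y$, bounded by $\Gamma$ on

$$\{(\zeta,h)\in\mathbb C^q\times\mathbb C^d:\ \|\zeta\|<1/\Gamma,\ \|h-\mathbf 1\|<1/\Gamma\},$$

such that

$$f(z\,y\,h)=z\,f_y(z^b,h)$$

for all $z>0$ and real $h$ with $(z^b,h)$ in this set.

**Assumption 2.3.** For some $K\ge2$, we have $\beta(h)\le Ke^{-h/K}$ for all $h$. For some $b\in[1/K,K]^q$ and every $r\ge1$, the function $V_r$ is $b$-analytic with constant $Kr^K$.

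We write $\mathcal A(q,K)$ for the class of these series. The analyticity requirement is of POT type: it concerns a fixed number $r$ of observations as the level increases. It says nothing directly about $G_m(x/m)$, because the radius of convergence may shrink much faster than $1/m$.

Let $\mathcal L=\{\nu\cdot b:\nu\in\mathbb N_0^q\}=\{0=\lambda_0<\lambda_1<\cdots\}$.

**Theorem 2.4.** Under Assumption 2.3 the following hold.

(a) $C_m$ converges uniformly to a copula $C_\infty$.

(b) There is $\kappa=\kappa(d,q,K)\ge2$ with the following property. For each integer $N\ge2$ and each $u\in[0,1]^d$, there are real numbers $(a_\lambda)_{\lambda\in\mathcal L}$ such that

$$\sum_\lambda|a_\lambda|N^{-\kappa\lambda}\le\kappa,\qquad\Big|C_m(u)-\sum_\lambda a_\lambda m^{-\lambda}\Big|\le\kappa e^{-N}\quad\text{for all }m\ge N^\kappa .$$

The same holds for $A_m(x)$, $x\in\Delta$, in place of $C_m(u)$.

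(c) There are bounded functions $S_1,S_2,\dots$ such that, for every $J$ and uniformly on $[0,1]^d$,

$$C_m=C_\infty+\sum_{j=1}^JS_j\,m^{-\lambda_j}+O(m^{-\lambda_{J+1}}).$$

In particular, the second order condition of ZVB holds unless $C_m-C_\infty$ decays faster than every power of $m$.

**Remark 2.5 (Outline of the proofs).** Inclusion–exclusion over stretches of length $N$ shows that $m\mapsto G_m(x)$ nearly solves a linear recurrence with small constant coefficients. Such a recurrence has one dominant root, which gives Theorem 2.2. For Theorem 2.4 we invert the margins in (2.1) holomorphically. The resulting approximations hold on overlapping ranges of $m$, and this forces convergence.

### 2.2. The stochastic error

For $k\le n$, let $\hat F_{n,k}$ be the empirical distribution function of $M_{k,1},\dots,M_{k,n-k+1}$. The sliding blocks estimator of ZVB is

$$\hat C_{n,k}(u)=\frac1{n-k+1}\sum_{i=1}^{n-k+1}\mathbb 1\{\hat F_{n,k,j}(M_{k,i,j})\le u_j,\ j=1,\dots,d\}.$$

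Their limit theorem covers block sizes of a common order of magnitude. We need all block sizes at once.

**Proposition 2.6.** Under Assumption 2.1, for all $n$ and $t\ge1$,

$$\mathbb P\Big\{\|\hat C_{n,k}-C_k\|>t\sqrt{k\log(ek)/n}\ \text{ for some }k\le n\Big\}\lesssim1/t .$$

## 3. Bias correction of infinite order

### 3.1. The estimator and an oracle inequality

For $x\in\Delta$, put $\hat A_{n,k}(x)=-\log\max\{\hat C_{n,k}(e^{-x}),1/(3d)\}$ if $k\le n$, and $\hat A_{n,k}(x)=0$ if $k>n$. For a finite set $\mathcal R$ of negative exponents, let

$$\Pi(\mathcal R)=\prod_{\rho\in\mathcal R}\Big(1+\frac1{|\rho|}\Big),\qquad\Pi(\emptyset)=1 .$$

Fix a cap $P_n\ge1$. Unless stated otherwise, $P_n=n^{1/\log\log n}$.

A *model* is a pair $(m,\mathcal R)$, where $m\ge\log n$ is an integer, $|\mathcal R|\le m$ and $\Pi(\mathcal R)\le P_n$. Its *cost* is $\sqrt m\,\Pi(\mathcal R)$. It *fits at $x$* if there are real coefficients such that

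$$\Big|\hat A_{n,k}(x)-a_0-\sum_{\rho\in\mathcal R}a_\rho k^\rho\Big|\le\tau_n(k):=\sqrt{k/n}\,\log(ek)\quad\text{for all }k\ge m.\tag{3.1}$$

The model $(n+1,\emptyset)$ always fits. For each $x$, choose a fitting model whose cost is at most twice the infimum over all fitting models, together with coefficients satisfying (3.1). Let $\tilde A_n(x)$ be the point of $[1/d,1]$ nearest to $a_0$. Define

$$\tilde C_n(e^{-sx})=\exp\{-s\tilde A_n(x)\},\qquad s\ge0,\ x\in\Delta,$$

and $\tilde C_n(u)=0$ if some $u_j=0$. The choices can be based on the ranks alone, so no measurability issue arises.

ZVB proposed, on heuristic grounds, a penalty proportional to $1/|\rho|$ for estimating one exponent. The product $\Pi$ plays that role for any number of exponents.

Call a pair $(m,P)$ with $m\ge\log n$ and $1\le P\le P_n$ *adequate* if the following holds. For every $x\in\Delta$ there are a set $\mathcal R$ with $|\mathcal R|\le m$ and $\Pi(\mathcal R)\le P$, and real coefficients, such that

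$$\Big|A_k(x)-A_\infty(x)-\sum_{\rho\in\mathcal R}a_\rho k^\rho\Big|\le\sqrt{k/n}\quad\text{for all }k\ge m.\tag{3.2}$$

**Theorem 3.1.** Suppose that Assumption 2.1 holds and that $C_m\to C_\infty$. With probability tending to one, uniformly over all such series with given $K$ and $\varrho$, every adequate pair satisfies

$$\|\tilde C_n-C_\infty\|\lesssim\frac{Q\log^{3/2}(eQ)}{\sqrt n},\qquad Q=\sqrt m\,P\,\min(P_n,\sqrt m\,P).$$

The exponents need not be identifiable, and the coefficients need not be bounded or stay away from zero. Little is lost when there is no expansion beyond the first order. If only $\|A_k-A_\infty\|=O(k^\rho)$, then $P=1$ is adequate with $m$ of order $n^{1/(1-2\rho)}$. The usual rate is then retained up to a factor $n^{o(1)}$.

### 3.2. Minimax rates

We say that an estimator $T_n$ *attains* $\varepsilon_n$ on a class of series if $\sup\mathbb P(\|T_n-C_\infty\|>\varepsilon_n)\to0$, the supremum being taken over the class. We call $\varepsilon_n$ *unattainable* if this supremum is at least $1/3$ for every estimator and all large $n$.

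**Theorem 3.2.** Let $q\ge1$ and let $K$ be sufficiently large, depending on $d$. There are $0<c<\kappa$ such that, on $\mathcal A(q,K)$:

(a) $\tilde C_n$ attains $n^{-1/2}e^{\kappa v_q(n)}$;

(b) $n^{-1/2}e^{c\,v_q(n)}$ is unattainable, even if the series is known to be i.i.d.

**Remark 3.3.** The estimator does not depend on $q$, $K$ or $b$. Neither does the band $\tilde C_n\pm n^{-1/2+1/\log\log n}$. By (a), its coverage tends to one uniformly on every class $\mathcal A(q,K)$.

### 3.3. The cost of unknown exponents

We now drop any arithmetic relation between the exponents. Fix $\gamma>0$, $K\ge1$ and $\varrho$. Let $\mathcal E(\gamma,K)$ consist of the series that satisfy Assumption 2.1, for which $C_m$ converges, and which have the following property. For every $x\in\Delta$ there are exponents $\rho_j\le-\gamma j$ and real numbers $s_j$ such that

$$\sum_{j\ge1}|s_j|K^{\rho_j}\le K,\qquad\Big|A_m(x)-A_\infty(x)-\sum_{j\ge1}s_jm^{\rho_j}\Big|\le Ke^{-m/K}\quad(m\ge K).$$

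Let $\mathcal E_0(\gamma,K)$ be the subclass in which $\rho_j=-\gamma j$.

**Theorem 3.4.** Let $\eta>0$.

(a) On $\mathcal E(\gamma,K)$, the rate $n^{-1/2}(\log n)^{1/2+2/\gamma+\eta}$ is attained by $\tilde C_n$ with cap $P_n=\prod_{j\le\lceil\log n\rceil}\{1+1/(\gamma j)\}$. The rate $n^{-1/2}(\log n)^{1/2+2/\gamma-\eta}$ is unattainable.

(b) On $\mathcal E_0(\gamma,K)$, the same holds with $1/\gamma$ in place of $2/\gamma$. Here the estimator is restricted to $\mathcal R=\{-\gamma j:1\le j\le\lceil\log n\rceil\}$.

Thus removing $\log n$ known terms costs the product $\Pi\asymp(\log n)^{1/\gamma}$. Removing the same number of unknown terms costs its square.

## 4. Examples

We call a copula $D$ $b$-analytic if $x\mapsto-\log D(e^{-x})$ is. Derivations are in Appendix C.

**Example 4.1 (Copulas).** The outer power Clayton copula is $b$-analytic with $b=1$, in every dimension. The $t$-copula with $\nu>0$ degrees of freedom and nonsingular correlation matrix is $b$-analytic with $b=(1,2/\nu)$. If $\nu$ is rational, one may take $q=1$ and $b=1/l$ for any integer $l$ with $2l/\nu\in\mathbb N$.

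**Example 4.2 (Moving maxima).** Let $(W_t)$ be i.i.d. from a $b$-analytic copula, and let $X_{t,j}=\max_{0\le i\le p}W_{t-i,j}^{1/w_{ij}}$, where $w_{ij}\ge0$ and $\sum_iw_{ij}=1$. The case $p=0$ gives i.i.d. series. Assumption 2.3 holds with the same $b$. If $q=1$, the series also belongs to $\mathcal E_0(b_1,K)$ for some $K$. This covers Models (M1)–(M5) of ZVB. For their Models (M1) and (M2), the rate $n^{-1/2}(\log n)^{3/2+\eta}$ is therefore attainable.

**Example 4.3 (Regime switching).** Let $(Z_t)$ be a stationary, geometrically $\beta$-mixing process on a finite set. Given this process, let the $X_t$ be independent with $b$-analytic copulas $D_{Z_t}$ as distribution functions. Then Assumption 2.3 holds.

**Example 4.4 (Stochastic volatility).** Let $X_t=\sigma_tT_t$ componentwise. Here $(T_t)$ is i.i.d. multivariate $t_\nu$ with nonsingular correlation matrix. The process $(\sigma_t)$ is independent of it, stationary, geometrically $\beta$-mixing and takes values in a compact subset of $(0,\infty)^d$. Its law is otherwise arbitrary. Then Assumption 2.3 holds with $b=(1,2/\nu)$.

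Assumption 2.3 excludes logarithmic terms, as produced by the Gaussian copula, and non-smooth models such as max-linear ones. We have not verified it for ARMA or GARCH processes. Theorem 2.2, Proposition 2.6 and Theorem 3.1 do not use it.

## Appendix A. Proofs for Section 2

### A.1. Proof of Theorem 2.2

Say that there is an *exceedance* at time $t$ if $F_{1,j}(X_{t,j})>e^{-x_j}$ for some $j$. This has probability $p\le1/(8N^3)$. The probability of no exceedance at $m$ consecutive times is $G_m=G_m(x)$, with $G_0=1$. Put $L=N^2$ and $\epsilon=2^{-N}+2N\alpha(N)$.

Let $H_i$ be the event that there is an exceedance at time $0$ and one in each of the intervals $((l-1)N,lN]$, $1\le l\le i$. For $m\ge L$ and $0\le i\le N$, let

$$T_i=\mathbb P(H_i,\ \text{no exceedance in }(iN,m]).$$

Then $T_0=G_m-G_{m+1}$. For $i<N$, the sum $T_i+T_{i+1}$ is the probability that $H_i$ occurs and there is no exceedance in $((i+1)N,m]$. It is therefore within $\alpha(N)$ of $\mathbb P(H_i)G_{m-(i+1)N}$. Using every second interval gives

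$$T_N\le(Np)^{\lfloor N/2\rfloor}+N\alpha(N)\le2^{-N}+N\alpha(N).$$

Taking the alternating sum, we obtain

$$\Big|G_{m+1}-G_m+\sum_{i=1}^Nc_iG_{m-iN}\Big|\le\epsilon\quad(m\ge L),\qquad c_i=(-1)^{i-1}\mathbb P(H_{i-1}).\tag{A.1}$$

Note that $\sum|c_i|\le1/(8L)$. If $|\mu-1|\le1/(4L)$, then $\mu^{-l}\le4/3$ for $0\le l\le L$. By the intermediate value theorem, some such $\mu$ solves $\mu=1-\sum_ic_i\mu^{-iN}$.

Let $d_m=G_{m+1}-\mu G_m$, so that $|d_m|\le1$ and

$$G_{m-k}=\mu^{-k}G_m-\sum_{l=1}^k\mu^{l-1-k}d_{m-l}.$$

Insert this into (A.1). The multiples of $G_m$ cancel, and we are left with

$$|d_m|\le\tfrac16\max_{1\le l\le L}|d_{m-l}|+\epsilon\qquad(m\ge L).$$

By induction, $|d_m|\le6^{-\lfloor m/L\rfloor}+2\epsilon$, which is at most $3\epsilon$ for $m\ge r$.

Since $G_r\ge7/8$, the ratio $\mu_r=G_{r+1}/G_r\in[0,1]$ satisfies $|\mu_r-\mu|\le4\epsilon$. Hence $|G_{m+1}-\mu_rG_m|\le7\epsilon$ for $m\ge r$. Iterating gives $|G_m-G_r\mu_r^{m-r}|\le7m\epsilon$. ∎

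### A.2. Proof of Theorem 2.4

Let $N$ be large, $r=N^3$, $V=V_r$ and $W=V_{r+1}-V_r$. Both $V$ and $W$ are $b$-analytic with a constant $\Gamma\le N^{\kappa_1}$. By Theorem 2.2,

$$\big|G_m(v)-e^{-V(v)-(m-r)W(v)}\big|\le me^{-cN}\qquad(m\ge r,\ \|v\|_1\le1/(8r)).\tag{A.2}$$

We repeatedly use the Schwarz lemma. If $f$ is holomorphic and bounded by $B$ on $\|\zeta\|<R$, then

$$|f(\zeta)-f(0)|\le2B\|\zeta\|/R.\tag{A.3}$$

Also, $\|z^b\|\le z^{1/K}$ for $z\le1$.

*Step 1: the marginal rates are not too small.* Let

$$\theta_j=W_{e_j}(0,\mathbf 1)=\lim_{z\downarrow0}W(ze_j)/z .$$

Take $z=N^{-\kappa_2}$ with $\kappa_2\ge4$, and $m=N\lceil1/z\rceil$. Keeping only every $N$th observation gives $G_m(ze_j)\le e^{-1}+m\alpha(N)$. Since $G_r(ze_j)\ge7/8$, (A.2) yields $mW(ze_j)\ge1/2$. Hence $W(ze_j)/z\ge1/(4N)$. For $\kappa_2$ large, (A.3) shows that this ratio is within $1/(8N)$ of $\theta_j$. Thus $\theta_j\ge1/(8N)$.

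*Step 2: inverting the margins.* Fix $x\in[0,N]^d$. Put $y_j=x_j/(8N^2\theta_j)\in[0,1]$, and link $z$ to $m$ by $z=8N^2/m$. Then

$$V(zyh)+(m-r)W(zyh)=\Phi(z^b,h),\qquad\Phi=8N^2W_y+\zeta_1^{1/b_1}(V_y-rW_y).$$

The function $\Phi$ is holomorphic and does not depend on $m$.

Similarly, for $x_j>0$,

$$\{V+(m-r)W\}(zy_jh_je_j)=x_j\,\chi_j(z^b,h_j),$$

where

$$\chi_j(\zeta,h_j)=\frac1{\theta_j}\Big\{W_{e_j}(y_j^b\zeta,h)+\frac{\zeta_1^{1/b_1}}{8N^2}(V_{e_j}-rW_{e_j})(y_j^b\zeta,h)\Big\}$$

and the other coordinates of $h$ are set to 1. By the definition of $\theta_j$, we have $\chi_j(0,h_j)=h_j$ for real $h_j$, and hence for complex $h_j$. Step 1 and (A.3) give

$$|\chi_j(\zeta,h_j)-h_j|\le N^{\kappa_3}\|\zeta\|.$$

Let $\|\zeta\|<1/(4\Gamma N^{\kappa_3})$. By Rouché's theorem, the equation $\chi_j(\zeta,h_j)=1$ has exactly one root $h_j(\zeta)$ with $|h_j-1|<1/(2\Gamma)$. This root is simple, hence holomorphic in $\zeta$, and $h_j(0)=1$. For $\zeta=z^b$ it is real, because $\chi_j(z^b,\cdot)-1$ is real on the real axis and changes sign there. If $x_j=0$, put $h_j\equiv1$.

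*Step 3: the copula.* Let $\Psi(\zeta)=\Phi(\zeta,h(\zeta))$. Then $\Psi(0)\ge0$. By (A.3), $|\Psi-\Psi(0)|\le1$ on a polydisc $\|\zeta\|<N^{-\kappa_4}$.

For $m\ge N^{\kappa_5}$, apply (A.2) to $v=zyh(z^b)$ and to each $v_je_j$. This shows that $G_m(v)$ is within $me^{-cN}$ of $e^{-\Psi(z^b)}$, and that $G_m(v_je_j)$ is within $me^{-cN}$ of $e^{-x_j}$. By (2.1) and the Lipschitz property of copulas,

$$|C_m(e^{-x})-f_N(m)|\le(d+1)me^{-cN},\qquad f_N(m):=e^{-\Psi(z^b)}.\tag{A.4}$$

If some $x_j\in(N,\infty]$, then $C_m(e^{-x})\le e^{-N}$. In that case (A.4) holds with $f_N=0$, taking $c\le1$.

*Step 4: all large block sizes.* Let $m_N=\lceil e^{cN/2}\rceil$. For $N^{\kappa_5}\le m\le m_N$, the error in (A.4) is $\lesssim e^{-cN/2}$. For $m\ge m_{N-1}$, (A.3) gives $|f_N(m)-f_N(\infty)|\lesssim e^{-c'N}$, with some $c'\in(0,c/2]$.

So on the range $[m_{N-1},m_N]$, $C_m(e^{-x})$ stays within $O(e^{-c'N})$ of $f_N(\infty)$, uniformly in $x$. Consecutive ranges share an endpoint, and the errors are summable. This proves (a). It also shows that

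$$|C_m(e^{-x})-f_N(m)|\lesssim e^{-c'N}\quad\text{for all }m\ge N^{\kappa_5}.$$

Expand $e^{-\Psi}$, which is bounded by $e$, in its Taylor series. By Cauchy's estimates, the coefficient of $\zeta^\nu$ is at most $eN^{\kappa_4|\nu|}$ in modulus, where $|\nu|=\sum_i\nu_i\le K\,\nu\cdot b$. Substitute $\zeta=(8N^2/m)^b$, collect equal powers and take real parts. Replacing $N$ by $\lceil N/c'\rceil$ gives (b) for $C_m$. Bounded $N$ are covered by enlarging $\kappa$.

For $x\in\Delta$ we have $C_m(e^{-x})\ge1/(3d)$. Hence $|A_m(x)-\Psi(z^b)|\lesssim e^{-c'N}$ and $|\Psi|\lesssim1$, and the same argument applies to $\Psi$.

*Step 5: part (c).* Constants may now depend on $b$ and $J$. Write $a_{N,j}$ for the coefficient of $m^{-\lambda_j}$ in (b). For $m\ge N^\kappa$,

$$\Big|C_m(u)-\sum_{j\le J}a_{N,j}m^{-\lambda_j}\Big|\lesssim e^{-N}+(N^\kappa/m)^{\lambda_{J+1}}.\tag{A.5}$$

Subtract (A.5) for $N$ and $N+1$ at $m=2^ik$, $0\le i\le J$, where $k=\lceil e^{N/\lambda_{J+1}}\rceil$. Inverting the Vandermonde matrix $(2^{-i\lambda_j})_{i,j}$ gives

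$$|a_{N+1,j}-a_{N,j}|\lesssim N^{\kappa\lambda_{J+1}}k^{\lambda_j-\lambda_{J+1}}\qquad(j\le J).$$

So $a_{N,j}$ converges exponentially fast, uniformly in $u$, to a bounded limit $S_j(u)$, and $S_0=C_\infty$. Now use (A.5) with $J+1$ in place of $J$ and with $N=\lceil\log^2m\rceil$. ∎

### A.3. Proof of Proposition 2.6

Put $\delta=\|\hat F_{n,k}-F_k\|$. The empirical distribution function of the vectors $(F_{k,j}(M_{k,i,j}))_j$ is within $\delta$ of $C_k$. Each coordinate of these vectors is within $\delta$ of the corresponding pseudo-observation. Hence $\|\hat C_{n,k}-C_k\|\le(d+1)\delta$, and it suffices to treat $\hat F_{n,k}-F_k$.

We may assume that $t$ exceeds a large constant and that $t\le\sqrt n$. Fix $l\in\{1,2,4,\dots\}$ with $y:=t\sqrt{l\log(el)/n}<1$, and let $s=\min\{t\log(el),2\log(en)\}$. We show that

$$\mathbb P\Big(\max_{l\le k<2l}\|\hat F_{n,k}-F_k\|>y\Big)\lesssim e^{-s}+t^{-1}n^{-\varrho/2}\log^6(en).\tag{A.6}$$

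Summing over these $l$ proves the proposition.

For an event $E$ determined by $X_1,\dots,X_{2l}$, let $\mathbb G(E)$ be the average of the first $n$ time shifts of $\mathbb 1_E-\mathbb P(E)$. Then $\mathbb G(\{M_{k,1}\le x\})$ differs from $(\hat F_{n,k}-F_k)(x)$ by at most $2l/n\le y/4$.

*Brackets.* By stationarity,

$$F_k(x)-F_{k+1}(x)=\mathbb P(X_0\not\le x,\ X_1,\dots,X_k\le x).$$

This is nonincreasing in $k$ and has sum at most one, so it is at most $1/k$. Next, for $l\le k\le2l$, the maximum $M_{k,1,j}$ equals one of two maxima over blocks of length $l$. Hence $\mathbb P(M_{k,1,j}\in B)\le2\mathbb P(M_{l,1,j}\in B)$ for every interval $B$.

At level $i$, split $[l,2l)$ into $2^i$ equal intervals, and split the $j$th axis into $2^i$ intervals of equal $F_{l,j}$-probability. Choose these partitions to be nested. For a cell with extreme integers $k^-\le k^+$ and corners $x^-\le x^+$, the events

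$$E^-=\{M_{k^+,1}\le x^-\}\subset E^+=\{M_{k^-,1}\le x^+\}$$

bracket every $\{M_{k,1}\le x\}$ from that cell. By the two facts above, $\mathbb P(E^+\setminus E^-)\le(2d+1)2^{-i}$.

Let $I$ be minimal with $(2d+1)2^{-I}\le y/4$. Then $I\lesssim\log(en)$ and $I^2y\lesssim1$. It suffices to bound $|\mathbb G|$ by $y/2$ on the events $E^\pm$ of level $I$. The events of level 0 are trivial. So, up to sign and an additive constant, each indicator of level $I$ is a sum of one indicator from each of the families $\mathcal F_1,\dots,\mathcal F_I$. Here $\mathcal F_i$ consists of the at most $2^{(d+1)i+1}$ differences between events of levels $i$ and $i-1$, each of probability $\lesssim2^{-i}$.

*Coupling.* Let $g=\lceil ny/(\sqrt t\log^3(en))\rceil$, and split the $n$ shifts into consecutive groups of size $2l+g$, the last possibly shorter. Groups of equal parity depend on observations at least $g$ apart. By the lemma of Berbee (1979), we can replace the data of each group by a copy that differs from it with probability at most $\beta(g)$, such that the copies of each parity are independent.

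The resulting process $\mathbb G^*$ satisfies $\sup_E|\mathbb G-\mathbb G^*|\le R$ with $\mathbb ER\le\beta(g)$. Since $y\ge t/\sqrt n$, the probability $\mathbb P(R>y/4)\le4\beta(g)/y$ is bounded by a multiple of the last term in (A.6).

*Chaining.* If $\mathbb P(E)\le p\le1$, the absolute autocovariances of $\mathbb 1_E$ sum to at most

$$4lp+2\sum_{h\ge1}\min\{p,\beta(h)\}\lesssim l\,p^{\varrho/3}.$$

Apply Bernstein's inequality to each parity with exponent $s_i=s+(d+2)i$, and take a union bound. Outside an event of probability $\lesssim e^{-s}$,

$$\sum_{i=1}^I\max_{E\in\mathcal F_i}|\mathbb G^*(E)|\lesssim\sum_{i=1}^I\Big\{2^{-\varrho i/6}\sqrt{\frac{ls_i}n}+\frac{(l+g)s_i}n\Big\}\lesssim\sqrt{\frac{ls}n}+\frac{I^2ls}n+\frac{I^2gs}n .$$

We have $ls/n\le y^2/t$ and $I^2s\lesssim\log^3(en)$. Each of the three terms is therefore $\lesssim y/\sqrt t$. Their contribution is below $y/4$ for large $t$, which proves (A.6). ∎

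## Appendix B. Proofs for Section 3

### B.1. Two lemmas on sums of powers

**Lemma B.1.** Let $0<\mu_1<\dots<\mu_I$ and $\Pi=\prod_i(1+1/\mu_i)$. Among the functions $\psi(s)=1+\sum_ic_is^{\mu_i}$, the smallest norm in $L^2(0,1)$ is $1/\Pi$.

Suppose in addition that the $\mu_i$ form an arithmetic progression with step $h$, that $\mu_1\ge1/B$ and that $\mu_I+1\le BIh$. Then the minimizer satisfies $\Pi+\sum_i|c_i|\le e^{B'I}$, where $B'$ depends only on $B$.

*Proof.* Define the $c_i$ by the partial fraction expansion

$$\frac1{\Pi\,(w+1)}\prod_i\frac{\mu_i-w}{w+\mu_i+1}=\frac1{w+1}+\sum_i\frac{c_i}{w+\mu_i+1}.$$

The right side equals $\int_0^1\psi(s)s^w\,ds$. Hence $\psi$ is orthogonal to every $s^{\mu_i}$, so it is the minimizer, and $\int\psi^2=\int\psi=\Pi^{-2}$.

The residues give

$$|c_k|=\frac{\prod_i(\mu_i+\mu_k+1)}{\Pi\,\mu_k\prod_{i\ne k}|\mu_i-\mu_k|}.$$

For a progression, this is at most $(2+B)(2BI)^{I-1}/\{(k-1)!\,(I-k)!\}$. The claim follows from $(k-1)!\,(I-k)!\ge2^{1-I}(I-1)!$ and Stirling's formula. ∎

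The next lemma controls the constant term using integer arguments only, whatever the size and spacing of the exponents.

**Lemma B.2.** Let $\mathcal R$ be a set of $J$ negative numbers and let $m\ge\max(J,1)$ be an integer. Let $p(t)=a_0+\sum_{\rho\in\mathcal R}a_\rho t^\rho$ have real coefficients. If $|p(k)|\le\sqrt k\log(ek)$ for all integers $k\ge m$, then

$$|a_0|\lesssim Q\log^{3/2}(eQ),\qquad Q=\sqrt m\,\Pi(\mathcal R).$$

*Proof.* Let $\epsilon=1/\{4\log(eQ)\}$, $\sigma=1/2+\epsilon$ and $\omega=1/2+2\epsilon$. The hypothesis implies

$$|p(k)|\lesssim\epsilon^{-1}\sqrt m\,(k/m)^\sigma\qquad(k\ge m).\tag{B.1}$$

Let $\mathcal V$ be the real span of $1$ and the $t^\rho$, $\rho\in\mathcal R$. Equip it with the norm $\|f\|_\sigma=\sup_{t\ge1}|f(t)|t^{-\sigma}$.

*Real nodes.* Lemma B.1, with the substitution $s=t^{-2\omega}$, gives for $f\in\mathcal V$

$$|f(\infty)|\le\prod_\rho\Big(1+\frac{2\omega}{|\rho|}\Big)\Big\{\int_1^\infty f(t)^2\,2\omega t^{-2\omega-1}\,dt\Big\}^{1/2}\le\Pi(\mathcal R)^{1+4\epsilon}\epsilon^{-1/2}\|f\|_\sigma .$$

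Note that $\Pi(\mathcal R)^{4\epsilon}\le e$.

The dual unit ball of $\mathcal V$ is the convex hull of the compact set $\{\pm t^{-\sigma}\delta_t:t\ge1\}\cup\{0\}$. A boundary point of this ball is a convex combination of at most $J+1$ elements of that set, by Carathéodory's theorem. Hence there are nodes $1\le t_0<\dots<t_J$ and weights $w_i$ with

$$f(\infty)=\sum_iw_if(t_i)\quad(f\in\mathcal V),\qquad\sum_i|w_i|t_i^\sigma\le e\,\epsilon^{-1/2}\,\Pi(\mathcal R).\tag{B.2}$$

*Spreading the nodes decreases the weights.* By Descartes' rule, a nonzero $f\in\mathcal V$ has at most $J$ positive zeros counted with multiplicity, and at most $J-1$ if $f(\infty)=0$. So any $J+1$ distinct nodes have a Lagrange basis $L_0,\dots,L_J$ in $\mathcal V$, and the weights in the identity of (B.2) are $w_i=L_i(\infty)\ne0$.

The positive zeros of $L_i$ are exactly the other nodes, and they are simple. Thus $w_i$ has sign $(-1)^{J-i}$. The derivative $L_i'(t_k)$ has sign $(-1)^{k-i}$ for $k>i$ and $(-1)^{i-k-1}$ for $k<i$. Differentiating the interpolation conditions gives

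$$\partial w_i/\partial t_k=-L_i'(t_k)\,w_k\qquad(k\ne i).$$

Comparing signs, $|w_i|$ decreases whenever another node moves away from $t_i$. Moreover, $w_i$ is unchanged when all nodes are multiplied by a constant. Therefore no $|w_i|$ increases when the ratios of consecutive nodes are enlarged.

*Integer nodes.* Put $k_0=\lceil mt_0\rceil$ and $k_{i+1}=\lceil k_it_{i+1}/t_i\rceil$. This enlarges the ratios, and

$$m\le k_i\le mt_i(1+1/m)^{J+1}\le2e\,mt_i .$$

Consequently $|a_0|\le\sum_i|w_i|\,|p(k_i)|$. Now apply (B.1) and (B.2). ∎

### B.2. Proof of Theorem 3.1

For $k\le n$ we have $\|\hat A_{n,k}-A_k\|\le3d\|\hat C_{n,k}-C_k\|$. For $k>n$ the error is at most $\log(3d)$. Apply Proposition 2.6 with $t=(\log\log n)^{1/2}/(6d)$. With probability tending to one,

$$\|\hat A_{n,k}-A_k\|\le\tau_n(k)/2\quad\text{for all }k\ge\log n .$$

Work on this event, and fix an adequate pair $(m,P)$ and a point $x$.

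For large $n$ we have $\sqrt{k/n}\le\tau_n(k)/2$ whenever $k\ge\log n$. So the expansion in (3.2) provides a model $(m,\mathcal R)$ that fits at $x$ with constant term $A_\infty(x)$. The selected model $(\hat m,\hat{\mathcal R})$ therefore has cost at most $2\sqrt mP$.

Let $m'=2\max(m,\hat m)$. The difference of the two fitted functions has constant term $a_0-A_\infty(x)$. It involves at most $m'$ exponents, and it is bounded by $2\tau_n(k)$ for $k\ge m'$.

If $\hat m\ge m$, then $\sqrt{\hat m}\,\Pi(\hat{\mathcal R})\,P\le2\sqrt mP^2\le2Q$. If $\hat m<m$, we use $\Pi(\hat{\mathcal R})\le\min(P_n,2\sqrt mP)$. In both cases,

$$\sqrt{m'}\,\Pi(\mathcal R\cup\hat{\mathcal R})\le3Q.$$

Lemma B.2 gives $|\tilde A_n(x)-A_\infty(x)|\lesssim n^{-1/2}Q\log^{3/2}(eQ)$. Finally, $\|\tilde C_n-C_\infty\|\le d\,\|\tilde A_n-A_\infty\|$, because both $\tilde A_n$ and $A_\infty$ are at least $1/d$. ∎

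### B.3. The upper bounds

*Theorem 3.2(a).* Apply Theorem 2.4(b) to $A_k$ with $N=\lceil\log n\rceil$. Put $\Lambda=N^{1/q}$ and $m=\lceil N^\kappa e^{N/\Lambda}\rceil$.

For $k\ge m$, the terms with $\lambda\ge\Lambda$ contribute at most $\kappa(N^\kappa/k)^\Lambda\le\kappa/n$. The constant term is within $\kappa/n$ of $A_\infty$. So, for large $n$, (3.2) holds with

$$\mathcal R=\{-\lambda:\lambda\in\mathcal L,\ 0<\lambda<\Lambda\}.$$

This set has at most $(K\Lambda+1)^q\le m$ elements, and

$$\log\Pi(\mathcal R)\le\sum_{0<|\nu|\le K\Lambda}\frac K{|\nu|}\lesssim\sum_{1\le l\le K\Lambda}l^{q-2}\lesssim v_q(n).$$

Also $\log m\lesssim v_q(n)$. Since $v_q(n)=o(\log P_n)$, there is an adequate pair with $\log Q\lesssim v_q(n)$. Theorem 3.1 applies.

*Theorem 3.4.* Keep the first $J=\lceil\log n\rceil$ terms and take $m=\lceil K\log n\rceil$. For $k\ge m$, the remainder is at most $Ke^{-k/K}+K(K/k)^{\gamma J}=O(1/n)$. Hence $(m,P_n)$ is adequate, and $P_n\asymp(\log n)^{1/\gamma}$.

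On $\mathcal E(\gamma,K)$, Theorem 3.1 applies with $Q=\sqrt mP_n^2$. On $\mathcal E_0(\gamma,K)$, the restricted estimator has $\hat{\mathcal R}=\mathcal R$ and $\hat m\le4m$. The proof of Theorem 3.1 then applies with $Q=\sqrt mP_n$. ∎

### B.4. The lower bounds

*A family of models.* For $y\in(0,\infty)^2$, let $\pi(y)=y_1y_2/(y_1+y_2)^3$. This function integrates to $1/2$ in each variable separately. Let $\phi:(0,\infty)\to[-1/2,1/2]$ be measurable and vanish on $(1,\infty)$, and put

$$\bar\phi(v)=\int_0^\infty\pi(v,y)\phi(v+y)\,dy\in[-1/4,1/4].$$

Take three independent Poisson processes. The process $\Xi_0$ lives on $(0,\infty)^2$ and has intensity $\pi(y)\{1+\phi(y_1+y_2)\}$. The processes $\Xi_1$ and $\Xi_2$ live on $(0,\infty)$ and have intensity $1/2-\bar\phi$.

For $j=1,2$, let $E_j$ be the smallest among the points of $\Xi_j$ and the $j$th coordinates of the points of $\Xi_0$. Each $E_j$ is standard exponential. Let $E_3,\dots,E_d$ be further independent standard exponentials, and let $\mathbb P_\phi$ be the law of an i.i.d. series distributed as $e^{-E}$. Then

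$$V_r(x)=r\|x\|_1-r\int_0^{x_1}\!\!\int_0^{x_2}\pi(y)\{1+\phi(y_1+y_2)\}\,dy,\qquad A_m(x)=V_m(x/m).\tag{B.3}$$

Write

$$R_\mu(x)=\int_0^{x_1}\!\!\int_0^{x_2}\pi(y)(y_1+y_2)^\mu\,dy,$$

so that $R_0(x)=x_1x_2/\{2(x_1+x_2)\}$. If $\phi(0+)$ exists, then $A_\infty=1-\{1+\phi(0+)\}R_0$.

The Kullback–Leibler divergence between Poisson processes with intensities $f$ and $g$ is at most $\int(f-g)^2/g$. Let $\xi=\phi_1-\phi_0$. In polar coordinates, $\iint\pi(y)\xi(y_1+y_2)^2\,dy=\frac16\int\xi^2$. By the Cauchy–Schwarz inequality, $\int\bar\xi^2\le\frac1{12}\int\xi^2$. So each of the three processes contributes at most $\frac13\int\xi^2$. The divergence between samples of size $n$ from $\mathbb P_{\phi_1}$ and $\mathbb P_{\phi_0}$ is therefore at most $n\int\xi^2$.

Let $\psi$ and $\Pi$ be as in Lemma B.1, let $l\ge1$, and suppose that

$$\phi_1(s)-\phi_0(s)=\delta\,\psi(ls)\,\mathbb 1\{s\le1/l\},\qquad\delta=\Pi\sqrt{l/(8n)}.\tag{B.4}$$

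The divergence is then at most $1/8$, so the total variation distance is at most $1/4$. The two limit copulas are at distance $\gtrsim\delta$, as is seen at $x=(1/2,1/2,0,\dots,0)$. By Le Cam's two-point argument, a fixed multiple of $\delta$ is unattainable on any class that contains both series.

*Theorem 3.2(b).* Take $l=1$ and $\phi_0=0$, and let $L=\lfloor c(\log n)^{1/q}\rfloor$ with $c$ small.

For $q=1$, let $b=1$ and $\mu_i=i$ for $i\le I=L$. Then $\Pi=L+1$.

For $q\ge2$, let $b_1=1$ and $b_i=1+L^{1-i}$ for $2\le i\le q$. Let the $\mu_i$ be the $I=qL^q$ multiples of $L^{1-q}$ in $[qL,2qL)$. Each of them has an expansion $k+\sum_{i\ge2}k_iL^{1-i}$ with integers $k\ge qL$ and $0\le k_i<L$. It thus equals $(k-\sum k_i)b_1+\sum k_ib_i$ and lies in $\mathcal L$. Moreover,

$$\log\Pi\ge I/(4qL)=L^{q-1}/4.$$

In both cases $\log\Pi\gtrsim v_q(n)$, and it remains to check that $\mathbb P_{\phi_1}$ and $\mathbb P_{\phi_0}$ belong to $\mathcal A(q,K)$. We have $\mu_I\le2I$. By Lemma B.1, for $c$ small,

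$$\delta\Big(1+\sum_i|c_i|3^{\mu_i}\Big)\to0 .$$

In particular $|\phi_1|\le1/2$ for large $n$. For $y\in[0,1]^d$, $\|h-\mathbf 1\|<1/2$ and $z<1/3$, (B.3) gives

$$V_r(zyh)=zr\Big\{\sum_jy_jh_j-(1+\delta)R_0(yh)-\delta\sum_ic_iz^{\mu_i}R_{\mu_i}(yh)\Big\}.$$

Each $z^{\mu_i}$ is a monomial in $z^b$. The function

$$R_\mu(yh)=h_1^2h_2^2\int_0^{y_1}\!\!\int_0^{y_2}v_1v_2(h_1v_1+h_2v_2)^{\mu-3}\,dv$$

is holomorphic in $h$ and is $\lesssim3^\mu$ in modulus, because $(v_1+v_2)/2\le|h_1v_1+h_2v_2|\le3$. Thus $V_r$ is $b$-analytic with constant $Kr^K$ once $K$ is large in terms of $d$. The same holds for $\phi_0$, on setting $\delta=0$.

*Theorem 3.4.* Let $l=\lfloor(\log n)/4\rfloor$ and $J=\lfloor\log n/(\log\log n)^2\rfloor$.

For (a), take $\mu_i=\gamma(i+1)/2$ for $1\le i\le2J$, so that $\Pi\asymp J^{2/\gamma}$. On $(0,1/l]$, set

$$\phi_0(s)=-\delta\sum_{i\text{ odd}}c_i(ls)^{\mu_i},\qquad\phi_1(s)=\delta+\delta\sum_{i\text{ even}}c_i(ls)^{\mu_i},$$

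and let both functions vanish elsewhere. Then (B.4) holds. In each of the two sums, the $j$th exponent is at least $\gamma j$. By Lemma B.1,

$$\delta\Big(1+\sum_i|c_i|\,l^{\mu_i}\Big)=n^{-1/2+o(1)}.$$

For $m\ge l$ and $x\in\Delta$, (B.3) shows that $A_m(x)-A_\infty(x)$ is exactly the sum of the terms $\pm\delta c_il^{\mu_i}R_{\mu_i}(x)m^{-\mu_i}$ over the relevant indices $i$. For $m<l$, the discrepancy is at most $n^{-1/2+o(1)}\le n^{-1/4}\le e^{-m}$. So both series lie in $\mathcal E(\gamma,K)$ for large $n$, and

$$\delta=n^{-1/2}(\log n)^{1/2+2/\gamma+o(1)}.$$

For (b), take $\mu_i=\gamma i$ for $i\le J$ and $\phi_0=0$. Then $\Pi\asymp J^{1/\gamma}$, and the same verification applies. ∎

## Appendix C. Derivations for Section 4

Since $z=\zeta_1^{1/b_1}$ is a monomial, $f$ is $b$-analytic if and only if $1-e^{-f}$ is, with constants that differ by a bounded factor. We use this without further mention.

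*Outer power Clayton copula.* With parameters $\theta>0$ and $\eta\ge1$,

$$-\log D(e^{-x})=\theta^{-1}\log\Big[1+\Big\{\sum_j(e^{\theta x_j}-1)^\eta\Big\}^{1/\eta}\Big].$$

At $x=zyh$, the $j$th summand equals $(zy_j)^\eta H_j$. The function $H_j$ is holomorphic in $(z,h)$ and close to $\theta^\eta$ near $(0,\mathbf 1)$, uniformly in $y$. For $y\ne0$, the sum $\sum_jy_j^\eta H_j$ stays in the right half-plane. So its $1/\eta$th power is holomorphic and bounded, which gives the claim.

*The $t$-copula and stochastic volatility.* The $t$-copula is the case $\sigma_t\equiv\mathbf 1$. For large $s$, the $j$th marginal survival function is $s^{-\nu}\phi_j(s^{-2})$, with $\phi_j$ holomorphic near 0 and $\phi_j(0)>0$. This is true for the $t$-distribution and is preserved by averaging over a bounded scale.

The equation for the quantile $s$ of level $e^{-v}$ reads

$$s^{-2}\phi_j(s^{-2})^{2/\nu}=v^{2/\nu}\{(1-e^{-v})/v\}^{2/\nu}.$$

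By the inverse function theorem, $s=v^{-1/\nu}g_j(v,v^{2/\nu})$, with $g_j$ holomorphic near 0 and $g_j(0)>0$. For $v=zy_jh_j$ we may therefore write $s/\sigma_j=(zy_j)^{-1/\nu}H_j$. Here $H_j$ is holomorphic in $(z,z^{2/\nu},h)$ and close to $g_j(0)/\sigma_j$, uniformly in $y$ and $\sigma$.

Let $I$ be a nonempty set of indices with $y_j>0$, and let $\Sigma_I$ be the corresponding correlation matrix. Given $\sigma$, the probability that all components in $I$ exceed their thresholds is a constant multiple of

$$z\prod_{j\in I}H_j\int_{\{w_j>y_j^{-1/\nu},\ j\in I\}}\big\{\nu z^{2/\nu}+(Hw)^\top\Sigma_I^{-1}(Hw)\big\}^{-(\nu+|I|)/2}\,dw .$$

On a small polydisc, the expression in braces has real part at least $c\|w\|^2$, since $\|w\|\ge1$. So the integral is holomorphic and bounded, uniformly in $y$ and $\sigma$. By inclusion–exclusion, the conditional exceedance probability $f_\sigma$ of one observation is $b$-analytic for $b=(1,2/\nu)$, with a constant $\Gamma$ that does not depend on $\sigma$.

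*Latent processes.* In Examples 4.3 and 4.4 we have $G_r=\mathbb E\prod_{t=1}^r(1-f_t)$, where the conditional exceedance probabilities $f_t$ are $b$-analytic with a common constant $\Gamma$. For $|z|\le1/(r\Gamma)$, the function $\{1-\prod_t(1-zf_{t,y})\}/z$ is holomorphic and bounded by $er\Gamma$. Taking expectations shows that $V_r$ is $b$-analytic with a constant of order $r$. The series inherits geometric $\beta$-mixing from the latent process.

*Moving maxima.* The series is $p$-dependent and has uniform margins. Let $f(x)=-\log D(e^{-x})$ and $\omega_{rjs}=\max\{w_{ij}:1\le s+i\le r\}\le1$. Then

$$V_r(x)=\sum_{s=1-p}^rf\{(\omega_{rjs}x_j)_j\},$$

which is $b$-analytic with a constant of order $r$.

For $m>p$, exactly as many as $m-p$ of the summands of $V_m$ involve all lags and have weights $\bar w_j=\max_iw_{ij}$. The weights of the remaining $2p$ summands do not depend on $m$. Thus $\sum_s\omega_{mjs}=m\bar w_j+c_j$ for constants $c_j$. By (2.1), $A_m(x)=V_m\{(x_j/(m\bar w_j+c_j))_j\}$.

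Put $z=1/m$ and $h_j=1/(1+c_jz/\bar w_j)$. For large $m$,

$$A_m(x)=(1-pz)f_x(z^b,h)+z\sum_{i=1}^{2p}f_{y^{(i)}}(z^b,h),$$

with points $y^{(i)}\in[0,1]^d$ that do not depend on $m$. For $q=1$, this is a uniformly bounded holomorphic function of $m^{-b_1}$ near 0. Cauchy's estimates then show that the series belongs to $\mathcal E_0(b_1,K)$ for some $K$. ∎
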